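\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sn}{\mathcal{S}}

\begin{document}

\begin{center}
{\LARGE\bfseries Optimal Schwinger-DeWitt Formulas\\[4pt]
For Multiple Higher-Derivative Insertions\\[8pt]
In Operator Determinants}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}\textbf{Abstract}\end{center}

{\small We study the one-loop counterterms of a Laplace-type operator in curved space, perturbed by an arbitrary differential operator. For any number $r$ of insertions we derive a closed formula in terms of the unperturbed Schwinger-DeWitt coefficients, valid in every dimension and for every vector bundle. For $r=1$ it reduces to the formula of Anselmi and Benini. Where the known expansions contain up to $n$ commutators with the unperturbed operator, ours contains at most $n-\lceil n/r\rceil$, and it has about $r$ times fewer terms. We prove that these terms form a basis of the traces that can occur, and that no universal formula built from such traces has fewer commutators. The coefficients are explicit positive rational numbers. The method also gives the total derivatives, and applies to gravity with arbitrary higher-curvature couplings.}

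\section{Introduction}

When quantum gravity is expanded around the Einstein theory, renormalization adds higher powers of the curvature to the lagrangian, starting from the cube of the Riemann tensor \cite{tHV,GS}. The operator that governs the fluctuations then has more than two derivatives, and the one-loop counterterms are a power series in the new couplings. Anselmi and Benini \cite{AB} asked for an explicit expression of this series as a functional of the classical action. They found its first order, that is to say a closed formula for a single insertion of an arbitrary differential operator. For multiple insertions they classified the contributions, noted that much less simplification takes place, and suggested that stronger methods should exist. Here we give the formula at every order and prove that it is optimal.

We consider
\begin{equation}
H=H_0+V,\qquad H_0=\Box+E,\qquad V=\sum_{p=0}^{m}V^{\mu_1\cdots\mu_p}\nabla_{\mu_1}\cdots\nabla_{\mu_p},
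\label{H}
\end{equation}
acting on the sections of a vector bundle in $d$ dimensions. The connection and the matrices $E$ and $V^{\mu_1\cdots\mu_p}$ are arbitrary, and $V$ is treated perturbatively. We write $\ad X=[H_0,X]$.

The usual covariant method commutes all functions of $H_0$ to one side, which leaves a sum of single-insertion traces. It goes back to Agmon and Kannai \cite{AK} and to the universal functional traces of Barvinsky and Vilkovisky \cite{BV}, and it underlies \cite{AB,BGMS,GSZ}. Barvinsky, Kurov and Wachowski \cite{BKW} have written the resulting series explicitly for the heat kernel of minimal operators of any order, and related methods have recently been applied to non-minimal operators \cite{BKaW,Sauro}. The commutators can be traded for powers of the operators \cite{Polt}. Other approaches use a covariant Fourier transform \cite{BW} or Fedosov quantization \cite{BS}. In flat space the counterterms of (\ref{H}) are known as the induced action of conformal higher-spin fields \cite{CHS}.

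With $r$ insertions, the commutator series for the $q$th heat coefficient runs up to
\begin{equation}
n=r(m-2)+2q
\label{n}
\end{equation}
commutators \cite{AB}, each of which produces a more complicated operator. For $r=1$ the cyclicity of the trace removes all of them, and this is the origin of the closed formula of \cite{AB}. For $r>1$ cyclicity still implies many relations among the terms. To our knowledge, they have not been solved in general.

We solve them as follows. Each heat coefficient is the integral of a polynomial over the simplex of Schwinger parameters, and the commutator series is the Taylor expansion of this polynomial at one vertex. Cyclicity makes all the vertices equivalent. Using the Bernstein basis, we compute each part of the polynomial from the nearest vertex. The result is formula (\ref{main}), which has one term for each cyclic class of $r$ non-negative integers with sum $n$, and at most $n-\lceil n/r\rceil$ commutators. The properties of Bernstein polynomials that we need are standard in spline theory \cite{spline}, and for $r=2$ our weights are those of the Hermite-Obreshkov quadrature \cite{Hermite}. What is new is the reduction of the functional traces and the proof that it is complete.

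Section 2 fixes the notation and shows the redundancy of the usual expansion. In section 3 we derive the closed formula and its four-dimensional version (\ref{cone}), which involves only two unperturbed coefficients. In section 4 we prove optimality. Section 5 deals with total derivatives and with unperturbed operators of higher order, and section 6 with gravity. We conclude in section 7. The appendix contains the one analytic estimate that we use.

\section{Redundancy of the commutator expansion}

We work on a closed Riemannian manifold. The results are identities between integrals of local covariant expressions, and are continued to Lorentzian signature in the usual way. The kernel of $\e^{tH_0}$ has the Schwinger-DeWitt expansion \cite{DeWitt}
\begin{equation}
\frac{\e^{-\sigma(x,x')/2t}}{(4\pi t)^{d/2}}\sum_{k=0}^\infty t^kA_k(x,x'),
\label{sdw}
\end{equation}
where $\sigma$ is the world function and the van Vleck factor is included in the $A_k$. An overline denotes the coincidence limit, and $A_k=0$ for $k<0$.

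For a differential operator $W$, define the single-insertion traces $\langle W\rangle_j$ by
\begin{equation}
\Tr\left(W\e^{tH_0}\right)\sim\frac{1}{(4\pi t)^{d/2}}\sum_jt^j\langle W\rangle_j .
\label{bracket}
\end{equation}
Write $W$ in the same form as $V$ in (\ref{H}), with symmetric tensors $W^{\mu_1\cdots\mu_p}$. Then
\begin{equation}
\langle W\rangle_j=\int\!\sqrt g\,\sum_p\sum_{k=0}^{\lfloor p/2\rfloor}\frac{(-1)^kp!}{4^kk!(p-2k)!}\,
\tr\left[(\tr_kW)^{\mu_1\cdots\mu_{p-2k}}\,\overline{A_{j+k;\mu_1\cdots\mu_{p-2k}}}\right],
\label{single}
\end{equation}
where $\tr_k$ contracts $k$ pairs of indices of $W^{\mu_1\cdots\mu_p}$ and $\tr$ is the bundle trace. For $j=1$ this is the formula of \cite{AB}. To obtain it for any $j$, take normal coordinates $y$ and the radial gauge centered at $x'$. There $\sigma=y^2/2$, and at $y=0$ the symmetrized covariant derivatives are partial derivatives. Expanding the exponential in (\ref{sdw}) gives (\ref{single}).

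Let $\Delta_r$ be the simplex of $r$ non-negative variables with sum one, with the measure $\dd\alpha_1\cdots\dd\alpha_{r-1}$. The term of order $r$ in $V$ of $\e^{tH}$ is
\begin{equation}
K_r(t)=t^r\int_{\Delta_{r+1}}\!\dd\alpha\;\e^{\alpha_0tH_0}V\e^{\alpha_1tH_0}\cdots V\e^{\alpha_rtH_0}.
\label{Kr}
\end{equation}
We want the integrated perturbed coefficients $\B_q^{(r)}$, defined by
\[
\Tr K_r(t)\sim\frac{1}{(4\pi t)^{d/2}}\sum_qt^q\,\B^{(r)}_q .
\]
In even dimensions the logarithmic divergence of $\Gamma^{(1)}=-\frac12\int_\delta^\infty\dd t\,t^{-1}\Tr\e^{tH}$ is
\begin{equation}
\Gamma^{(1)}_{\rm div}=\frac{\ln\delta}{2(4\pi)^{d/2}}\sum_{r=0}^\infty\B^{(r)}_{d/2}.
\label{div}
\end{equation}

For differential operators $V_1,\ldots,V_r$ and $\alpha\in\Delta_r$, put
\begin{equation}
T(\alpha;t)=\Tr\left(V_1\e^{\alpha_1tH_0}\cdots V_r\e^{\alpha_rtH_0}\right).
\label{T}
\end{equation}
In the trace of (\ref{Kr}) the first and last exponentials merge, and the integration over their relative length gives a factor $\alpha_r$. When all the $V_i$ equal $V$, the function $T$ is invariant under cyclic permutations of the $\alpha_i$, so this factor can be replaced by $1/r$. Hence
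\begin{equation}
\Tr K_r(t)=\frac{t^r}{r}\int_{\Delta_r}\!\dd\alpha\;T(\alpha;t).
\label{TrKr}
\end{equation}

Let $\Sn_{n,r}$ be the set of $r$-tuples $\gamma=(\gamma_1,\ldots,\gamma_r)$ of non-negative integers with sum $n$. Define
\begin{equation}
W_\gamma=V_1\ad^{\gamma_1}\Big(V_2\ad^{\gamma_2}\big(\cdots V_{r-1}\ad^{\gamma_{r-1}}V_r\big)\Big),
\qquad c(\gamma)=\gamma_1+\cdots+\gamma_{r-1}.
\label{W}
\end{equation}
Both depend only on the first $r-1$ entries, and $c(\gamma)=n-\gamma_r$ is the number of commutators. Moving all the exponentials of (\ref{TrKr}) to the right, one obtains the usual expansion
\begin{equation}
\B^{(r)}_q=\frac1r\sum_{\gamma\in\Sn_{n,r}}\frac{\langle W_\gamma\rangle_{q-r-c(\gamma)}}{(c(\gamma)+r-1)!},
\label{old}
\end{equation}
with $V_i=V$ and $n$ given by (\ref{n}). It has $\binom{n+r-1}{r-1}$ terms.

These terms are not independent. For example, for a scalar field with a potential $V$,
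\[
\B_3^{(2)}=\frac12\langle V^2\rangle_1+\frac14\langle V\ad V\rangle_0+\frac1{12}\langle V\ad^2V\rangle_{-1},
\]
and (\ref{single}) gives $\langle V\ad^2V\rangle_{-1}=-2\langle V\ad V\rangle_0=-2\int\!\sqrt g\,V\Box V$. The double commutator thus adds no new information. We are going to find all the relations of this type.

\section{The Bernstein approach}

\paragraph{\textit{A polynomial property.}}

Let $D$ be the sum of the orders of $V_1,\ldots,V_r$. Fix integers $s$ and $n\ge\max(0,D+2s)$. Call $e_r=(0,\ldots,0,1)$ the last vertex of $\Delta_r$, and put
\[
\partial^\gamma=\prod_{i<r}\left(\frac{\partial}{\partial\alpha_i}-\frac{\partial}{\partial\alpha_r}\right)^{\gamma_i}.
\]
\emph{The function $(4\pi t)^{d/2}T(\alpha;t)$ has an asymptotic expansion in integer powers of $t$, uniformly on $\Delta_r$. The coefficient $F(\alpha)$ of $t^s$ is a polynomial of degree at most $n$, and}
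\begin{equation}
\partial^\gamma F(e_r)=\langle W_\gamma\rangle_{s-c(\gamma)}.
\label{jet}
\end{equation}

To prove this, we use that $T$ is smooth in $\alpha$ up to the boundary of $\Delta_r$, and that
\begin{equation}
|T(\alpha;t)|\le C\,t^{-(D+d)/2},\qquad \alpha\in\Delta_r,\quad 0<t\le1 .
\label{bound}
\end{equation}
Both facts are shown in the appendix. The derivative $\partial/\partial\alpha_i-\partial/\partial\alpha_r$ replaces the block $V_{i+1}\e^{\alpha_{i+1}tH_0}\cdots V_r$ of (\ref{T}) with $t$ times its commutator with $H_0$. Since $H_0$ commutes with the exponentials, the result is $t$ times a sum of traces of the form (\ref{T}), in each of which one $V_j$ is replaced by $\ad V_j$. The principal symbol of $H_0$ is scalar, so $\ad$ raises the order of an operator by at most one. Iterating and using (\ref{bound}), we find
\[
|\partial^\gamma T(\alpha;t)|\le C_\gamma\,t^{(c(\gamma)-D-d)/2},\qquad
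\partial^\gamma T(e_r;t)=t^{c(\gamma)}\Tr\left(W_\gamma\e^{tH_0}\right).
\]
Taylor's theorem at $e_r$ then gives, uniformly on $\Delta_r$,
\[
T(\alpha;t)=\sum_{\gamma\in\Sn_{n,r}}\Big(\prod_{i<r}\frac{\alpha_i^{\gamma_i}}{\gamma_i!}\Big)\,t^{c(\gamma)}\Tr\left(W_\gamma\e^{tH_0}\right)+O\big(t^{(n+1-D-d)/2}\big).
\]
Multiplied by $t^{d/2}$, the remainder is $O(t^{s+1/2})$. Inserting (\ref{bracket}) proves the statement. The same argument applies at every other vertex, and yields the Taylor expansion of the same polynomial $F$ there. If $D+2s<0$, then $F=0$ by (\ref{bound}).

\paragraph{\textit{An integration rule.}}

Divide $\Sn_{n,r}$ into classes under the rotation $\rho(\beta_1,\ldots,\beta_r)=(\beta_r,\beta_1,\ldots,\beta_{r-1})$. In each class choose one representative whose last entry is a largest entry; ties can be broken in any way. Call $\N_{n,r}$ the set of representatives, and $z_\beta$ the number of rotations $\rho^k$, $k=1,\ldots,r$, that fix $\beta$. For $\gamma\in\N_{n,r}$ define
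\begin{equation}
w_\gamma=\frac{\gamma_r!}{(n+r-1)!}\sum_{\beta\in\N_{n,r}}\frac{1}{z_\beta}\prod_{i<r}\binom{\beta_i}{\gamma_i}.
\label{weights}
\end{equation}
The term $\beta=\gamma$ shows that $w_\gamma>0$. \emph{Every polynomial $F$ of degree at most $n$ satisfies}
\begin{equation}
\int_{\Delta_r}\!\dd\alpha\,F(\alpha)=\sum_{k=1}^r\sum_{\gamma\in\N_{n,r}}w_\gamma\,\partial^\gamma(F\circ\rho^k)(e_r).
\label{rule}
\end{equation}

For the proof, multiply each monomial of $F$ by the power of $\alpha_1+\cdots+\alpha_r=1$ that raises its degree to $n$. This gives the Bernstein form
\[
F=\sum_{\beta\in\Sn_{n,r}}b_\beta\,\frac{n!}{\beta!}\,\alpha^\beta,\qquad \beta!=\prod_{i=1}^r\beta_i!,\qquad\alpha^\beta=\prod_{i=1}^r\alpha_i^{\beta_i},
\]
with unique coefficients $b_\beta$. Since $\int_{\Delta_r}\dd\alpha\,\alpha^\beta=\beta!/(n+r-1)!$, we have
\begin{equation}
\int_{\Delta_r}\!\dd\alpha\,F=\frac{n!}{(n+r-1)!}\sum_{\beta\in\Sn_{n,r}}b_\beta
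=\frac{n!}{(n+r-1)!}\sum_{k=1}^r\sum_{\beta\in\N_{n,r}}\frac{b_{\rho^k\beta}}{z_\beta}.
\label{sumb}
\end{equation}
Now apply the same homogenization to the Taylor expansion of $F$ at $e_r$. The term $\prod_{i<r}\alpha_i^{\gamma_i}/\gamma_i!$ gets multiplied by $(\alpha_1+\cdots+\alpha_r)^{\gamma_r}$, and the multinomial theorem gives
\begin{equation}
b_\beta=\sum_{\gamma\in\Sn_{n,r}}\frac{\gamma_r!}{n!}\prod_{i<r}\binom{\beta_i}{\gamma_i}\,\partial^\gamma F(e_r).
\label{tri}
\end{equation}
Only the $\gamma$ with $\gamma_i\le\beta_i$ for all $i<r$ contribute. Suppose that $\beta\in\N_{n,r}$ and that such a $\gamma$ differs from $\beta$. Then $\gamma_r>\beta_r\ge\beta_i\ge\gamma_i$ for all $i<r$. The last entry of $\gamma$ is therefore its only largest entry, so $\gamma\in\N_{n,r}$. Thus, for $\beta\in\N_{n,r}$ the sum (\ref{tri}) can be restricted to $\N_{n,r}$. Finally, $b_{\rho^k\beta}$ is the Bernstein coefficient of $F\circ\rho^k$ with index $\beta$. Inserting (\ref{tri}) for these polynomials into (\ref{sumb}) proves (\ref{rule}).

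\paragraph{\textit{The formula for $r$ insertions.}}

Take $V_i=V$, $s=q-r$ and $n=r(m-2)+2q$. If $n<0$, then $\B^{(r)}_q=0$. Otherwise, we apply (\ref{rule}) to the integral (\ref{TrKr}). The polynomial $F$ is invariant under $\rho$, so the sum over $k$ cancels the factor $1/r$. Using (\ref{jet}) we obtain our main result,
\begin{equation}
\boxed{\;\B^{(r)}_q=\sum_{\gamma\in\N_{n,r}}w_\gamma\,\langle W_\gamma\rangle_{q-r-c(\gamma)}\;}
\label{main}
\end{equation}
with $W_\gamma$, $w_\gamma$ and $\langle\,\cdot\,\rangle_j$ given by (\ref{W}), (\ref{weights}) and (\ref{single}). The weights depend only on $n$ and $r$. The largest of $r$ integers with sum $n$ is at least $\lceil n/r\rceil$, so no term has more than
\begin{equation}
\ell=n-\lceil n/r\rceil
\label{ell}
\end{equation}
commutators. The number of terms is the number of cyclic classes. It is $1/r$ times the number of terms of (\ref{old}) when $n$ and $r$ are coprime, and asymptotically so for large $n$ in general. For $r=1$ there is one term, with weight one, and (\ref{main}) is the formula of \cite{AB}.

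If $V=\sum_a\lambda_aV^{(a)}$, where $V^{(a)}$ has order $m_a$, the coefficient of $\lambda_{a_1}\cdots\lambda_{a_r}$ can be extracted from (\ref{main}) with $n=m_{a_1}+\cdots+m_{a_r}+2(q-r)$. Indeed, the polynomial property holds with this $n$ for each ordering of the insertions.

\paragraph{\textit{Two and three insertions.}}

For $r=2$ the representatives are $(j,n-j)$ with $0\le j\le\ell=\lfloor n/2\rfloor$. The sum in (\ref{weights}) equals $\binom{\ell+1}{j+1}$ for odd $n$ and $\binom{\ell}{j+1}+\frac12\binom{\ell}{j}$ for even $n$. In both cases
\begin{equation}
w_j=\frac{(2\ell+1-j)!}{(2\ell+2)!}\binom{\ell+1}{j+1}.
\label{wj}
\end{equation}
Therefore
\begin{equation}
\B_q^{(2)}=\sum_{j=0}^{\ell}w_j\,\langle V\ad^jV\rangle_{q-2-j},\qquad \ell=m+q-2 ,
\label{two}
\end{equation}
which has half as many commutators as (\ref{old}).

As an example with $r=3$, take $m=q=2$. Then $n=4$, and we can choose the representatives $(0,0,4)$, $(0,1,3)$, $(1,0,3)$, $(1,1,2)$ and $(0,2,2)$. We get
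\begin{align*}
\B_2^{(3)}={}&\frac16\langle V^3\rangle_{-1}+\frac1{30}\langle V^2\ad V\rangle_{-2}+\frac1{60}\langle V\ad(V^2)\rangle_{-2}\\
&+\frac1{360}\langle V\ad(V\ad V)\rangle_{-3}+\frac1{360}\langle V^2\ad^2V\rangle_{-3}.
\end{align*}
The corresponding expansion (\ref{old}) has fifteen terms, with up to four commutators.

\paragraph{\textit{Reduction to $A_0$ and $A_1$.}}

Every differential operator can be written as a finite sum $\sum_aU_aH_0^a$, where the tensors that define each $U_a$ are symmetric and traceless. This follows by induction on the order, decomposing the principal symbol into harmonic polynomials times powers of $p^2$. Write in this way $W_\gamma=\sum_aU_{\gamma,a}H_0^a$, with $U_{\gamma,-1}=0$, and put $U\cdot A_i=\sum_pU^{\mu_1\cdots\mu_p}\overline{A_{i;\mu_1\cdots\mu_p}}$. For traceless $U$ only $k=0$ survives in (\ref{single}), so in four dimensions
\[
\Tr\left(UH_0^a\e^{tH_0}\right)\sim\frac1{(4\pi)^2}\frac{\dd^a}{\dd t^a}\sum_{i\ge0}t^{i-2}\int\!\sqrt g\,\tr(U\cdot A_i).
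\]
For $q=2$, formula (\ref{main}) requires the coefficient of $t^{-\nu}$, with $\nu=r+c(\gamma)\ge1$. Negative powers of $t$ come only from $i=1$ and $i=0$, whence
\begin{equation}
\B_2^{(r)}=\sum_{\gamma\in\N_{n,r}}(-1)^{\nu-1}(\nu-1)!\,w_\gamma\int\!\sqrt g\,\tr\left(U_{\gamma,\nu-1}\cdot A_1-U_{\gamma,\nu-2}\cdot A_0\right).
\label{cone}
\end{equation}
At every order $r\ge1$, the only unperturbed coefficients needed are the symmetric traceless derivatives of $A_0$ and $A_1$. This extends the traceless single-insertion formula of \cite{AB}, which involves $A_1$ alone.

\paragraph{\textit{Checks.}}

Consider a scalar field in four-dimensional flat space, with $H_0=\partial^2$ and $V=2N^\mu\partial_\mu$. Formulas (\ref{main}) and (\ref{single}) give
\begin{gather*}
\B_2^{(2)}=\frac12\langle V^2\rangle_0+\frac1{12}\langle V\ad V\rangle_{-1}=\int\Big[\frac13(\partial\cdot N)^2+\frac16(\partial_\mu N_\nu)^2\Big],\\
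\B_2^{(3)}=\frac16\langle V^3\rangle_{-1}=\int N^2\,\partial\cdot N,\qquad
\B_2^{(4)}=\frac1{24}\langle V^4\rangle_{-2}=\frac12\int (N^2)^2 .
\end{gather*}
The sum is $\int[\frac12(\partial\cdot N+N^2)^2+\frac1{12}(\partial_\mu N_\nu-\partial_\nu N_\mu)^2]$. This is the standard coefficient $\int\overline{A_2}$ of the operator $H=(\partial+N)^2-\partial\cdot N-N^2$.

Next, take $V=h^{\mu_1\cdots\mu_m}\partial_{\mu_1}\cdots\partial_{\mu_m}$, with $h$ transverse and traceless, and put $I=2^{-m}\int h\cdot(-\partial^2)^mh$. For $r=q=2$, Gaussian integration in momentum space gives $F=(\alpha_1\alpha_2)^mI$. By (\ref{jet}), only the last term of (\ref{two}) is non-zero, and
\[
\B_2^{(2)}=w_m\,m!\,I=\frac{(m!)^2}{2(2m+1)!}\,I .
\]
This agrees with the direct value $\frac12\int_{\Delta_2}F$, and is the kinetic term of a conformal field of spin $m$ \cite{CHS}. In (\ref{old}) the same result arises from $m+1$ terms of alternating signs.

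\section{Optimality of the formula}

Fix $d$, $r$, $m$ and $q$, with $n=r(m-2)+2q\ge0$. Let $X$ be a product of $r$ factors $V$ and $c$ factors $H_0$, in any order. The trace $\langle X\rangle_{q-r-c}$ has the same dimension as $\B_q^{(r)}$, and we call it a \emph{trace of depth} $c$. Formulas (\ref{old}) and (\ref{main}) are linear combinations of such traces. We call a linear relation \emph{universal} if it has numerical coefficients and holds for all metrics, all bundles, all $H_0$ and all $V$ of order at most $m$. We prove two statements.

\begin{itemize}
\item[(i)] \emph{Every trace of depth $c$ is a universal linear combination of the traces $\langle W_\gamma\rangle_{q-r-c(\gamma)}$ with $\gamma\in\N_{n,r}$ and $c(\gamma)\le c$.}
\item[(ii)] \emph{There is no non-trivial universal relation among the traces $\langle W_\gamma\rangle_{q-r-c(\gamma)}$, $\gamma\in\N_{n,r}$.}
\end{itemize}

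Thus the traces of (\ref{main}) form a basis, and the $w_\gamma$ are the unique coordinates of $\B_q^{(r)}$ in it. All the $w_\gamma$ are positive, and $\N_{n,r}$ contains an element with $c(\gamma)=\ell$, obtained by dividing $n$ into $r$ parts as evenly as possible. It follows that \emph{no universal formula expresses $\B_q^{(r)}$ through traces of depth smaller than $n-\lceil n/r\rceil$.}

\paragraph{\textit{Completeness.}}

The factors $H_0$ on the left of $X$ can be moved to the right by cyclicity. The others can be moved to the right with $H_0Y=\ad Y+YH_0$. We obtain a combination of operators $W_\gamma H_0^a$, with $c(\gamma)+a=c$. The factor $H_0^a$ acts as $\dd^a/\dd t^a$ in (\ref{bracket}), so $\langle W_\gamma H_0^a\rangle_{q-r-c}$ is a numerical multiple of $\langle W_\gamma\rangle_{q-r-c(\gamma)}$. By (\ref{jet}), a trace of depth $c$ is therefore a combination of derivatives of $F$ at $e_r$ of order at most $c$.

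The monomial $\alpha^\beta$ vanishes at $e_r$ to order $n-\beta_r$, so these derivatives involve only the $b_\beta$ with $\beta_r\ge n-c$. Since $F$ is invariant under $\rho$, we can replace each $\beta$ by its representative, which does not decrease the last entry. Formula (\ref{tri}) then expresses $b_\beta$ through the $\partial^\gamma F(e_r)$ with $\gamma\in\N_{n,r}$ and $\gamma_r\ge n-c$. This proves (i).

\paragraph{\textit{Independence.}}

Take a flat torus of volume $v$ and the trivial bundle of rank $r$. Let $\kappa=\mathrm{diag}(\kappa_1,\ldots,\kappa_r)$ be a constant real matrix and $\Pi$ the matrix that permutes the basis vectors cyclically. Choose
\[
H_0=\partial^2-2i\kappa\,\partial_1,\qquad V=\Pi\,(-i\partial_1)^m .
\]
This $H_0$ has the form (\ref{H}), with a constant connection and $E=\kappa^2$. Up to exponentially small terms,
\[
T(\alpha;t)=v\sum_{a=1}^r\int\!\frac{\dd^dp}{(2\pi)^d}\;p_1^{rm}\exp\Big(-tp^2+2tp_1\sum_i\alpha_i\kappa_{i+a}\Big),
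\]
where the indices of $\kappa$ are taken modulo $r$. The coefficient of $t^{q-r}$ in $(4\pi t)^{d/2}T$ comes from the order $n$ in $\kappa$. Since $rm+n$ is even, it is
\[
F(\alpha)=\frac{2^{q-r}(rm+n-1)!!}{n!}\;v\sum_{a=1}^r\Big(\sum_i\alpha_i\kappa_{i+a}\Big)^n .
\]
The $n$th powers of linear forms span the homogeneous polynomials of degree $n$. As $\kappa$ varies, the functions $F$ therefore span all the $\rho$-invariant polynomials of degree at most $n$ on $\Delta_r$. The $b_\beta$ with $\beta\in\N_{n,r}$ are independent coordinates on this space. By (\ref{tri}), they are related to the $\partial^\gamma F(e_r)$ with $\gamma\in\N_{n,r}$ by a triangular matrix with non-zero diagonal entries. These derivatives are then independent as well, which proves (ii).

Special bundles or perturbations may satisfy further relations. For $r=q=2$, the second check of section 3 shows that the depth $\ell=m$ is necessary even for a single scalar field.

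\section{Total derivatives and higher-order operators}

\paragraph{\textit{Local coefficients.}}

Short-distance expansions require the kernel of $K_r$ and its derivatives at coincident points, including total derivatives. These are encoded in $\Tr(QK_r)$, where $Q$ is a differential operator of order $p$ with arbitrary coefficients. Call $\B_q^{(r)}[Q]$ the coefficient of $t^q$ in $(4\pi t)^{d/2}\Tr(QK_r)$.

By (\ref{Kr}), $\Tr(QK_r)$ is $t^r$ times the integral over $\Delta_{r+1}$ of the function (\ref{T}) for the $r+1$ operators $Q,V,\ldots,V$. We can apply (\ref{rule}) with
\[
n=r(m-2)+2q+p .
\]
The $r+1$ vertices now give different contributions. For $\gamma\in\N_{n,r+1}$ and $k=0,\ldots,r$, let $(\eta_0,\ldots,\eta_r)$ be the rotation of $\gamma$ that brings its last entry to position $k$. Starting from $L_k=R_k=1$, define
\[
L_i=\ad^{\eta_i}(VL_{i+1})\quad(i<k),\qquad R_i=(-\ad)^{\eta_i}(R_{i-1}V)\quad(i>k),
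\]
and put $L_{k,\gamma}=L_0$, $R_{k,\gamma}=R_r$. The derivative $\partial/\partial\alpha_i-\partial/\partial\alpha_k$ acts as $t\ad$ on the block between the $i$th and $k$th exponentials if $i<k$, and as $-t\ad$ if $i>k$. At the vertex $\alpha_k=1$ the relevant derivative of $T$ is therefore $t^{c(\gamma)}\Tr(QL_{k,\gamma}\e^{tH_0}R_{k,\gamma})$. We obtain
\begin{equation}
\B_q^{(r)}[Q]=\sum_{k=0}^r\sum_{\gamma\in\N_{n,r+1}}w_\gamma\,\langle R_{k,\gamma}\,Q\,L_{k,\gamma}\rangle_{q-r-c(\gamma)},
\label{local}
\end{equation}
which contains at most $n-\lceil n/(r+1)\rceil$ commutators.

For a single insertion, (\ref{local}) reads
\begin{equation}
\B_q^{(1)}[Q]=\sum_{j=0}^{\lfloor n/2\rfloor}w_j\,\big\langle Q\ad^jV+(-1)^j(\ad^jV)\,Q\big\rangle_{q-1-j},
\label{local1}
\end{equation}
with the weights (\ref{wj}). As a check, take $H_0=\Box-\xi R$, $q=2$, and a function $f$ for $Q$. For a potential $V$ and for $V=V^\mu\nabla_\mu$ only $j=0,1$ occur, with weights $1/2$ and $1/12$. Using $\overline{A_1}=(\frac16-\xi)R$, $\overline{A_{1;\mu}}=\frac12\nabla_\mu\overline{A_1}$ and $\overline{A_{0;\mu}}=0$, we find
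\[
\int\!\sqrt g\,f\Big(\overline{A_1}\,V+\frac16\Box V\Big)\qquad\text{and}\qquad
-\int\!\sqrt g\,f\Big(\frac12\overline{A_1}\,V^\mu_{;\mu}+\frac1{12}\Box V^\mu_{;\mu}\Big),
\]
respectively, in agreement with \cite{AB}. The three-derivative coefficient was computed there with five commutators. Formula (\ref{local1}) needs two, and the weights are $1/2$, $1/10$ and $1/120$.

\paragraph{\textit{Unperturbed operators of higher order.}}

The derivation extends to an operator $H_0$ of order $2M$ with principal symbol $-(p^2)^M$ times the identity. The expansion (\ref{bracket}) then proceeds in powers of $t^{1/2M}$ \cite{Gilkey}, the bound (\ref{bound}) becomes $Ct^{-(D+d)/2M}$, and $\ad$ raises the order by at most $2M-1$. Each $\alpha$-derivative therefore gains a factor $t^{1/2M}$. Repeating the argument of section 3, we find that $\Tr K_r$ and
\[
\sum_{\gamma\in\N_{n,r}}w_\gamma\,t^{r+c(\gamma)}\Tr\left(W_\gamma\e^{tH_0}\right),\qquad n=r(m-2M)+j,
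\]
have the same coefficient of $t^{(j-d)/2M}$.

If $m=2M-1$, then $H$ is a general minimal operator, as in \cite{BKW}. In this case $n=j-r$ and the sum over $r$ is finite. In four dimensions, the $t^0$ term of $\Tr(\e^{tH}-\e^{tH_0})$ is that of
\[
\Tr\Big[\Big(tV+\frac{t^2}{2}V^2+\frac{t^3}{12}V\ad V+\frac{t^3}{6}V^3+\frac{t^4}{24}V^4\Big)\e^{tH_0}\Big].
\]
One commutator is enough for every $M$.

\section{The case of higher-curvature gravity}

Let the classical action in four dimensions be the Einstein action, possibly with a cosmological constant, plus a sum $\sum_a\lambda_aS_a$ of local curvature invariants. Expand it around an arbitrary background and add the de Donder gauge-fixing term that makes the Einstein operator minimal. After factoring out the algebraic DeWitt matrix, the quadratic part is an operator of the form (\ref{H}) on symmetric tensors. Here $H_0$ comes from the Einstein and gauge-fixing terms, and $V=\sum_a\lambda_aV^{(a)}$ from the Hessians of the $S_a$. The ghost operator does not depend on the $\lambda_a$.

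Formulas (\ref{div}) and (\ref{main}) give the one-loop divergences to all orders in the couplings:
\begin{equation}
\Gamma^{(1)}_{\rm div}=\frac{\ln\delta}{32\pi^2}\Big[\int\!\sqrt g\,\big(\tr\overline{A_2}-2\tr\overline{A_2^{\rm gh}}\big)
+\sum_{r=1}^\infty\sum_{\gamma\in\N_{n,r}}w_\gamma\,\langle W_\gamma\rangle_{2-r-c(\gamma)}\Big].
\label{grav}
\end{equation}
The first term is the divergence of the Einstein theory \cite{tHV}. For the monomial $\lambda_{a_1}\cdots\lambda_{a_r}$ we take $n=m_{a_1}+\cdots+m_{a_r}-2r+4$. By (\ref{cone}), the double sum involves only the coefficients $A_0$ and $A_1$ of the Einstein operator.

For the cube of the Riemann tensor, $m=4$ and $n=2r+4$. The two expansions compare as follows.
\[
\begin{array}{|c|cc|cc|}
\hline
 &\multicolumn{2}{c|}{\text{formula (\ref{old})}}&\multicolumn{2}{c|}{\text{formula (\ref{main})}}\\
r&\text{commutators}&\text{terms}&\text{commutators}&\text{terms}\\
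\hline
2&8&9&4&5\\
3&10&66&6&22\\
4&12&455&9&116\\
\hline
\end{array}
\]
In particular, the counterterm of second order in the cubic coupling is given by
\[
\B_2^{(2)}=\frac12\langle V^2\rangle_0+\frac19\langle V\ad V\rangle_{-1}+\frac1{72}\langle V\ad^2V\rangle_{-2}
+\frac1{1008}\langle V\ad^3V\rangle_{-3}+\frac1{30240}\langle V\ad^4V\rangle_{-4}.
\]

\section{Conclusions}

We have extended the single-insertion formula of \cite{AB} to any number of insertions, any heat coefficient and any Laplace-type operator. The complete cancellation of the commutators found there is the case $r=1$ of a general rule: cyclicity removes exactly $\lceil n/r\rceil$ of the $n$ commutators, and leaves one independent trace for each cyclic class. Formula (\ref{main}) gives the counterterms in this basis, (\ref{local}) includes the total derivatives, and (\ref{grav}) expresses the one-loop divergences of gravity as a functional of the classical action.

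Our optimality statement concerns universal formulas that are linear in the single-insertion traces. It does not exclude shorter expressions for special backgrounds, or expressions of a different type, for instance bilinear in the $A_k$. Moreover, writing the traces as polynomials in the curvature still requires the multiplication of the operators and the coincidence limits of the $A_k$. We have not carried out this expansion for the gravitational traces of section 6.

\appendix
\section{Appendix: the uniform estimate}

Let $\mathcal H^a$ be the Sobolev space of sections of order $a\ge0$. We use the following standard properties of a Laplace-type operator on a closed manifold \cite{Gilkey}, for $0<\tau\le1$. They do not require $H_0$ to be self-adjoint.

\begin{itemize}
\item[(a)] On each $\mathcal H^a$, $\e^{\tau H_0}$ is uniformly bounded and strongly continuous up to $\tau=0$. As a map $\mathcal H^{a+2}\to\mathcal H^a$ it is strongly differentiable, with derivative $H_0\e^{\tau H_0}$.
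\item[(b)] As a map $\mathcal H^0\to\mathcal H^a$, it has norm $O(\tau^{-a/2})$.
\item[(c)] On $\mathcal H^0$, it has trace norm $O(\tau^{-d/2})$.
\end{itemize}

At every point of $\Delta_r$ one of the $\alpha_i$ is at least $1/r$. The corresponding exponential is smoothing, so we can use cyclicity and assume that it is the last one. By (a), the operator $Y=V_1\e^{\alpha_1tH_0}\cdots\e^{\alpha_{r-1}tH_0}V_r$ maps $\mathcal H^D$ to $\mathcal H^0$, with a norm bounded uniformly in $\alpha$ and $t$. Put $\tau=\alpha_rt/2\ge t/(2r)$. Then
\[
|T|=\left|\Tr\left(Y\e^{\tau H_0}\e^{\tau H_0}\right)\right|
\le\|Y\|_{\mathcal H^D\to\mathcal H^0}\,\|\e^{\tau H_0}\|_{\mathcal H^0\to\mathcal H^D}\,\|\e^{\tau H_0}\|_{\rm tr}\le Ct^{-(D+d)/2},
\]
which is (\ref{bound}). The last exponential is of trace class as a map into every $\mathcal H^a$. Together with (a), this allows us to differentiate under the trace any number of times, up to the boundary of $\Delta_r$.

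For the operators of order $2M$ of section 5, the same properties hold with $\mathcal H^{a+2M}$ in (a) and with the exponents of (b) and (c) divided by $M$.

\end{document}
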